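\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{Growth rates of Ulam decompositions of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_k(n,r)$ be the least integer $t$ such that any $k$ $r$-uniform hypergraphs on $n$ vertices with equally many edges can be decomposed into at most $t$ pieces each, with corresponding pieces isomorphic. Chung, Erd\H{o}s and Graham studied this function in 1982. For $r\geq 3$, their bounds differ by a power of $n$ unless $k=2$ and $r$ is even or equal to $3$. We determine $U_k(n,r)$ up to polylogarithmic factors for all $k$ when $r=3$, and for all $r$ when $k=2$ or $k\geq 40$. In particular, the exponent of $U_k(n,3)$ is $2-4/(3k-1)$ for $k\geq 3$, and the exponent of $U_2(n,r)$ is $(r^2-1)/(2r)$ for odd $r$. In every remaining case we locate the exponent in an interval of length less than $1/k$. The upper bounds come from a version of the Color Energy Method for several different hypergraphs, together with a theorem of Frankl and Katona.
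\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns a decomposition problem that goes back to Ulam. We approach its hypergraph version with the Color Energy Method, which was designed for a different purpose, namely lower bounds on the Erd\H{o}s--Gy\'{a}rf\'{a}s function. We first recall the problem and what is known about it.

An \emph{$r$-graph} is an $r$-uniform hypergraph. Let $H_1,\ldots,H_k$ be $r$-graphs with the same number of edges. A \emph{$U$-decomposition} of them into $t$ pieces consists of partitions $E(H_i)=E_{i,1}\cup\cdots\cup E_{i,t}$ such that, for every $j$, the hypergraphs formed by $E_{1,j},\ldots,E_{k,j}$ are isomorphic. Single edges always give such a decomposition. Let $U_k(n,r)$ be the least $t$ such that any $k$ $r$-graphs on $n$ vertices with the same number of edges have a $U$-decomposition into at most $t$ pieces. Throughout, $k$ and $r$ are fixed and $n$ is large. The symbols $\widetilde O$, $\widetilde\Omega$ and $\widetilde\Theta$ hide factors $(\log n)^{O(1)}$.

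The case of graphs is well understood. Chung, Erd\H{o}s, Graham, Ulam and Yao \cite{CEGUY} proved that $U_2(n,2)=2n/3+o(n)$, and Chung, Erd\H{o}s and Graham \cite{CEG81} proved that $U_k(n,2)=3n/4+o(n)$ for $k\geq 3$. In 1982, the latter authors \cite{CEG82} turned to hypergraphs and obtained the bounds in Table~\ref{tab:known}. The problem of closing the gaps, in particular for $3$-graphs, is included in Chung's list of problems of Erd\H{o}s \cite{Chu}. We know of no later improvement of these bounds.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
\hline
Range & Lower bound & Upper bound\\
\hline
$k=2$, $r$ even & $n^{r/2}$ & $n^{r/2}$\\
$k=2$, $r=3$ & $n^{4/3}\log\log n/\log n$ & $n^{4/3}$\\
$k=2$, $r\geq5$ odd & $n^{(r-1)^2/(2r-3)}\log\log n/\log n$ & $n^{r/2}$\\
$k\geq 3$, $r=3$ & $n^{2-2/k-\varepsilon}$ & $n^{2-1/k}$\\
$k\geq 3$, $r\geq 3$ & $n^{r-1-r/k}$ & $n^{r-1-1/k}$\\
\hline
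\end{tabular}
\caption{The bounds on $U_k(n,r)$ from \cite{CEG82}, up to constant factors.}\label{tab:known}
\end{table}

There has been progress on related questions. Hypergraphs contained in \emph{every} $r$-graph of given order and size were studied in \cite{ChEr} for $r=3$ and in \cite{BDST} for $r=4$. Brada\v{c}, Buci\'{c} and Sudakov \cite{BBS} found the order of the Tur\'{a}n numbers of sunflowers. For isomorphic subhypergraphs of a single hypergraph, see \cite{EPP,HKR,LLS}.

To state our results, for $0\leq\beta\leq r/2$ put
\[
u_\beta=\frac{(k-1)(r-1)(r-\beta)}{k(r-\beta)-1},\qquad\text{and let}\qquad b=\Big\lfloor\frac{r-1}{k}\Big\rfloor .
\]
Our first result improves every lower bound in Table~\ref{tab:known} except the first, which is tight.

\begin{theorem}\label{th:lower}
For integers $k\geq 2$ and $r\geq 3$, we have $U_k(n,r)=\Omega\big(n^{u_b}/(\log n)^{u_b/(r-1)}\big)$.
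\end{theorem}

There is a general upper bound of the same form.

\begin{theorem}\label{th:upper}
For integers $k\geq 2$ and $r\geq 3$, we have $U_k(n,r)=\widetilde O\big(n^{u_{\lfloor r/2\rfloor}}\big)$.
\end{theorem}

The two exponents differ by at most
\[
u_{r/2}-u_0=\frac{(k-1)(r-1)r}{(kr-2)(kr-1)}<\frac1k,
\]
whereas the gap in the last row of Table~\ref{tab:known} is $(r-1)/k$. They coincide when $k=2$ and $r$ is odd. So the exponent for two hypergraphs is now known in every uniformity.

\begin{corollary}\label{co:two}
For odd $r\geq 3$, we have $U_2(n,r)=\widetilde\Theta\big(n^{(r^2-1)/(2r)}\big)$.
\end{corollary}

Our main result says that Theorem~\ref{th:lower} gives the correct exponent for $3$-graphs and, apart from finitely many values of $k$, in all uniformities.

\begin{theorem}\label{th:main}
Let $k,r\geq 3$. Then $U_k(n,r)=\widetilde\Theta(n^{u_b})$ in each of the following cases:
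\begin{itemize}
\item[{\rm (i)}] $r=3$ or $k\geq r+2$;
\item[{\rm (ii)}] $k\geq 40$.
\end{itemize}
\end{theorem}

\begin{corollary}
For every $k\geq 3$, we have $U_k(n,3)=\widetilde\Theta\big(n^{2-4/(3k-1)}\big)$.
\end{corollary}

The Color Energy Method is due to Pohoata and Sheffer \cite{PoSh} and was developed further in \cite{BEHK,FiPS}. We start from the partite form given by Li, Broersma and Wang \cite{LBW}. One builds a graph whose vertices are tuples of vertices and whose edges are tuples of edges of one color. This graph is pruned to stop coordinates from colliding, and its projections then yield repeated structures. Here there is only one color, but each coordinate lives in a different hypergraph. The structure we seek has polynomial size, so pruning costs a power of $n$, and the main task is to keep this power small.

Theorem~\ref{th:upper} can also be deduced from \cite{BBS}, and the upper bound for $r=3$ from \cite{ChEr}, by combining them with the standard estimate for random bijections. We obtain both directly from our method.

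Section~\ref{sec:pre} sets up the method and applies it to Theorem~\ref{th:upper}. Section~\ref{sec:lower} contains the construction for Theorem~\ref{th:lower}. The two parts of Theorem~\ref{th:main} are proved in Sections~\ref{sec:small} and \ref{sec:large}. Section~\ref{sec:concluding} describes what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[s]=\{1,\ldots,s\}$, $X+j=X\cup\{j\}$ and $x_+=\max\{x,0\}$. The number of edges of a hypergraph $G$ is $|G|$. We will describe an $r$-partite $r$-graph by a function of the following kind on its set of parts.

\begin{definition}\normalfont
Let $V$ be a set of $r$ elements, called \emph{parts}, and let $\nu>0$. A \emph{$\nu$-profile} is a function $D\colon 2^V\to\mathbb R$ with $D(\emptyset)=0$ and $D(V)\leq\nu$ whose \emph{increments}
\[
D(j\mid X)=D(X+j)-D(X)\qquad(j\notin X)
\]
lie in $[0,1]$ and are nondecreasing in $X$. A set $P\subseteq V$ is \emph{$x$-free} if $D(j\mid V\setminus P)\leq x$ for all $j\in P$.
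\end{definition}

Three facts follow at once. A union of $x$-free sets is $x$-free. The increments along any ordering of $V$ sum to at most $\nu$. Finally, $\sum_{j\notin X}D(j\mid X)\leq \nu$ for every $X$.

We need free sets of a prescribed size. They come from the following theorem, whose short proof we recall.

\begin{lemma}[Frankl and Katona \cite{FrKa}]\label{le:FK}
Let $A_1,\ldots,A_m$ be subsets of a finite set $Z$, not necessarily distinct. If $|\bigcap_{j\in J}A_j|\neq|J|-1$ for every nonempty $J\subseteq[m]$, then $m\leq|Z|$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. No $A_j$ is empty. Let $d(z)$ be the number of sets containing $z$. If $z\in A_j$, then the $d(z)-1$ sets $(A_i\cap A_j)\setminus\{z\}$ with $i\neq j$ and $z\in A_i$ satisfy the hypothesis inside $A_j\setminus\{z\}$. Hence $d(z)\leq|A_j|$, and
\[
m=\sum_j\sum_{z\in A_j}\frac1{|A_j|}\leq\sum_j\sum_{z\in A_j}\frac1{d(z)}\leq|Z|.\qedhere
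\]
\end{proof}

The next lemma adapts to profiles an argument from the study of sunflowers and forbidden intersections; see \cite{BBS,FrFu}.

\begin{lemma}\label{le:free}
Let $1\leq t\leq\rho$ be integers. In a $\nu$-profile, every set $Q$ of at least $\rho+t-1$ parts contains a $(\nu/t)$-free set of size exactly $\rho$.
\end{lemma}

\begin{proof}
In this proof, free means $(\nu/t)$-free. Let $B\subseteq Q$ be a minimal set meeting all nonempty free subsets of $Q$. Every nonempty $P\subseteq Q\setminus B$ has a part $j$ with $D(j\mid V\setminus P)>\nu/t$. Removing such parts one at a time shows that $|Q\setminus B|\leq t-1$. Thus $|B|\geq\rho$.

By minimality, for each $j\in B$ there is a free set $P_j\subseteq Q$ with $P_j\cap B=\{j\}$. Add dummy elements to $Q\setminus B$ to obtain a set $Z$ of size $\rho-1$. Lemma~\ref{le:FK}, applied to the sets $Z\setminus P_j$, gives a nonempty $J\subseteq B$ such that $P=\bigcup_{j\in J}P_j$ satisfies $|Z\setminus P|=|J|-1$. Then $P$ is free and $|P|=|J|+|Z\cap P|=\rho$.
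\end{proof}

Let $G$ be an $r$-partite $r$-graph on at most $n$ vertices, and let $X$ be a set of parts. An \emph{$X$-tuple} is the restriction $e_X$ of an edge $e$ to the parts in $X$. Its \emph{degree} is the number of edges extending it. We call $G$ \emph{$L$-regular} if, for every $X$, the degrees of any two $X$-tuples differ by a factor of at most $L$. The following cleaning step is standard.

\begin{lemma}\label{le:regular}
There is $L=(\log n)^{O(1)}$ such that every $r$-graph with $n$ vertices and $m\geq1$ edges contains an $L$-regular $r$-partite subhypergraph with at least $m/L$ edges.
\end{lemma}

\begin{proof}
A random partition gives an $r$-partite subhypergraph with $m'\geq m/r^r$ edges. Color each edge $e$ by the vector $(\lfloor\log_2\deg(e_X)\rfloor)_X$. At most $\Lambda=(1+r\log_2n)^{2^r}$ colors occur. Keep a largest color class. For suitable numbers $d_X$, its $X$-tuples had degrees in $[d_X,2d_X)$, so there are at most $m'/d_X$ of them.

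As long as some $X$-tuple has current degree less than $d_X/(2^{r+1}\Lambda)$, delete all edges extending it. At most $m'/(2\Lambda)$ edges are deleted. At least that many remain, and they form a $2^{r+2}\Lambda$-regular hypergraph.
\end{proof}

Let $h(X)$ be the entropy, to base $n$, of $e_X$ for a uniformly random edge $e$ of $G$. The \emph{profile of $G$} is $D(X)=|X|-h(X)$. By submodularity of entropy, it is a $\nu$-profile whenever $|G|\geq n^{r-\nu}$. The number $n^{-h(X)}$ is a weighted geometric mean of the probabilities of the $X$-tuples. So if $G$ is $L$-regular, then for $X\subseteq W$,
\begin{equation}\label{eq:extend}
\text{every $X$-tuple extends to at most $L^2n^{h(W)-h(X)}$ $W$-tuples.}
\end{equation}

\subsection{Pruned energy hypergraphs}

To form an energy hypergraph, we must decide which parts of the $k$ hypergraphs correspond to each other, and in which order they are pruned.

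\begin{definition}\normalfont
Let $D_1,\ldots,D_k$ be $\nu$-profiles. A \emph{schedule} of length $s$ places, for each profile, $s$ distinct parts in the positions $1,\ldots,s$. These parts are \emph{used}, and we identify them with their positions. The schedule is \emph{complete} if $s=r$.

We define \emph{levels} $a_p$ and \emph{savings} $\sigma_p$ recursively. Once $\sigma_1,\ldots,\sigma_p$ are known, where $p\geq0$, put
\[
\phi(X)=|X|-\sum_{i=1}^kD_i(X)+\sum_{x\in X}\sigma_x\qquad\text{for }X\subseteq[p].
\]
The \emph{load} at time $p$ of a part $j\notin[p]$ of $D_i$ is
\[
v_i^p(j)=\max_{X\subseteq[p]}\big(D_i(j\mid X)-\phi(X)\big).
\]
For $p\geq1$, let $a_p=1-\max_iv_i^{p-1}(p)$, and let $\sigma_p$ be the unique real number for which
\begin{equation}\label{eq:level}
\min_{X\subseteq[p-1]}\phi(X+p)=a_p.
\end{equation}
The \emph{value} of a complete schedule is $\phi([r])$.
\end{definition}

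Loads do not decrease with time. The saving $\sigma_p$ will measure how much better than by random bijections we can match the vertices in position $p$.

\begin{lemma}\label{le:basic}
Every schedule has the following properties.
\begin{itemize}
\item[{\rm (i)}] Loads and levels lie in $[0,1]$, and $\phi(X)\geq a_{\max X}$ for nonempty $X$.
\item[{\rm (ii)}] $\sum_iv_i^{p-1}(p)-\max_iv_i^{p-1}(p)\leq\sigma_p\leq k-1$. In particular, $\sigma_p\geq0$.
\item[{\rm (iii)}] If it is complete, then its value is at least $a_r$ and at least $r-k\nu+\sum_p\sigma_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by induction from $\phi(\emptyset)=0$ and (\ref{eq:level}). Part (iii) follows from (i) and the definition of $\phi$.

For (ii), let $X_i$ attain the maximum defining $v_i^{p-1}(p)$, and put $X=\bigcup_iX_i$. Since $\phi$ is submodular and nonnegative, $\phi(X)\leq\sum_i\phi(X_i)$. Therefore
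\[
a_p\leq\phi(X+p)=\phi(X)+1-\sum_iD_i(p\mid X)+\sigma_p\leq1-\sum_iv_i^{p-1}(p)+\sigma_p,
\]
which is the lower bound. If instead $X$ attains the minimum in (\ref{eq:level}), then
\[
a_p\geq\phi(X)+1-D_1(p\mid X)-(k-1)+\sigma_p\geq a_p-(k-1)+\sigma_p.\qedhere
\]
\end{proof}

Let $G_1,\ldots,G_k$ be $r$-partite $r$-graphs, and fix a complete schedule of their profiles. Let $V_{i,p}$ be the part of $G_i$ in position $p$. The \emph{energy hypergraph} has parts $V_{1,p}\times\cdots\times V_{k,p}$ for $p\in[r]$. Each choice of edges $e^i\in E(G_i)$ gives one edge $\vec e$, whose vertex in position $p$ is $\vec e_p=(e^1_p,\ldots,e^k_p)$. Two distinct vertices in the same part \emph{clash} if they agree in some coordinate. If a subhypergraph has no clashing vertices, then for every $i$ the $i$th coordinate map embeds it into $G_i$.

\begin{proposition}\label{prop:prune}
Let $G_1,\ldots,G_k$ be $L$-regular $r$-partite $r$-graphs on at most $n$ vertices, where $L=(\log n)^{O(1)}$. If their profiles have a complete schedule of value $\tau$, then they have a common subhypergraph with $\widetilde\Omega(n^\tau)$ edges.
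\end{proposition}

\begin{proof}
Let $h_i$ be the entropy function of $G_i$. Put $c_p=k-1-\sigma_p\geq0$ and $c(X)=\sum_{p\in X}c_p$, so that $\phi(X)=\sum_ih_i(X)-c(X)$. For each $p$, fix $W_p\subseteq[p]$ with $p\in W_p$ and $\phi(W_p)=a_p$.

Let $\varepsilon=1/(2^{r+1}krL^{2k})$. Select the vertices of the energy hypergraph independently, those in position $p$ with probability $\varepsilon n^{-c_p}$. An edge \emph{survives} if all its vertices are selected. The expected number of surviving edges is $\varepsilon^rn^{\tau}$.

Condition on the survival of an edge $\vec e$. Suppose that $\vec e_p$ clashes with $\vec f_p$ for a surviving edge $\vec f$, and that they agree in coordinate $i$. Let $X\subseteq[p-1]$ be the set of positions in $W_p$ where $\vec e$ and $\vec f$ have the same vertex. Given $p$, $i$ and $X$, by (\ref{eq:extend}) the number of possible restrictions of $\vec f$ to $W_p$ is at most
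\[
L^{2k}\,n^{\sum_{i'}(h_{i'}(W_p)-h_{i'}(X))-(1-D_i(p\mid X))}.
\]
All vertices of such a restriction are selected with conditional probability at most $\varepsilon n^{c(X)-c(W_p)}$. The product of these two bounds is
\[
\varepsilon L^{2k}\,n^{a_p-1+D_i(p\mid X)-\phi(X)}\leq\varepsilon L^{2k},
\]
by the definition of $a_p$. Summing over $p$, $i$ and $X$, we see that a clash occurs with conditional probability at most $1/2$.

Delete every surviving edge involved in a clash with another surviving edge. In expectation at least $\varepsilon^rn^\tau/2$ edges remain, and no two of their vertices clash.
\end{proof}

We will complete schedules by means of the following lemma.

\begin{lemma}\label{le:blocks}
Take a schedule of length $s<r$. Suppose that the unused parts of each profile are split into blocks $B_1,\ldots,B_z$, whose sizes do not depend on the profile, with $B_z\neq\emptyset$. Let $F_1,\ldots,F_z$ be real numbers such that, for every $i$, every $y\in[z]$ and every part $j\in B_y$ of $D_i$,
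\begin{itemize}
\item[{\rm (a)}] $v_i^s(j)\leq1-F_y$;
\item[{\rm (b)}] $D_i(j\mid[s]\cup B_1\cup\cdots\cup B_x)\leq1-F_y+F_x$ for all $1\leq x<y$.
\end{itemize}
Then the schedule extends to a complete schedule of value at least $F_z$.
\end{lemma}

\begin{proof}
Append the blocks in order. We show by induction that $a_p\geq F_y$ for every position $p$ in $B_y$. Let $X\subseteq[p-1]$. We need $D_i(p\mid X)-\phi(X)\leq1-F_y$. If $X\subseteq[s]$, this is (a). Otherwise $\max X$ lies in some $B_x$ with $x\leq y$, so $\phi(X)\geq F_x$. The inequality then follows from (b) if $x<y$, and from $D_i(p\mid X)\leq1$ if $x=y$. Finally, the value is at least $a_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}\label{subsec:upper}

Call $u$ \emph{admissible} if, for every $\nu>0$, any $k$ $\nu$-profiles have a complete schedule of value at least $r-\nu-u$.

\begin{lemma}\label{le:admissible}
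If $u>0$ is admissible, then $U_k(n,r)=\widetilde O(n^u)$.
\end{lemma}

\begin{proof}
Consider $k$ $r$-graphs with $n$ vertices and $m\geq1$ edges each. Apply Lemma~\ref{le:regular} to each of them, and define $\nu$ by $n^{r-\nu}=m/L$. Proposition~\ref{prop:prune} gives a nonempty common subhypergraph with $\widetilde\Omega(m/n^u)$ edges. Remove a copy of it from each hypergraph and repeat. Every round removes a proportion $\widetilde\Omega(n^{-u})$ of the remaining edges, so none is left after $\widetilde O(n^u)$ rounds.
\end{proof}

Put $\theta_\beta=(r-1)/(k(r-\beta)-1)$ and $\nu_\beta=(r-\beta)\theta_\beta$. Then
\begin{equation}\label{eq:identities}
u_\beta=(k-1)\nu_\beta,\qquad k\nu_\beta=r-1+\theta_\beta,\qquad r-\nu-u_\beta=1-\theta_\beta-(\nu-\nu_\beta).
\end{equation}
If $\nu\leq\nu_\beta$, then every complete schedule has value at least $r-k\nu\geq r-\nu-u_\beta$. So to prove that $u_\beta$ is admissible, we need only consider $\nu>\nu_\beta$.

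Let $\rho=\lceil r/2\rceil$. By Lemma~\ref{le:free}, each profile has a $(\nu/\rho)$-free set $B_2$ of size $\rho$. Let $B_1$ be its complement. Lemma~\ref{le:blocks}, with $s=0$ and $(F_1,F_2)=(0,1-\nu/\rho)$, shows that
\begin{equation}\label{eq:half}
\text{some complete schedule has value at least }1-\nu/\lceil r/2\rceil.
\end{equation}
For $\beta=\lfloor r/2\rfloor$ and $\nu>\nu_\beta$, this bound equals $1-\theta_\beta-(\nu-\nu_\beta)/\rho\geq r-\nu-u_\beta$. Hence $u_{\lfloor r/2\rfloor}$ is admissible, and Theorem~\ref{th:upper} follows.

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

In our construction, $H_1$ forces the edges of a common subhypergraph to share $b$ vertices, and $H_2$ then confines them to a small vertex set. Randomness limits the number of edges on such a set.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let
\[
T=\Big\lceil n\Big(\frac{\log n}{n^{r-1}}\Big)^{1/(k(r-b)-1)}\Big\rceil=n^{1-\theta_b+o(1)}.
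\]
Choose a prime $q$ with $n/(2rT)\leq q\leq n/(rT)$. Then $q>r$ for large $n$. The hypergraph $H_2$ has vertex set $[r]\times\mathbb F_q\times[T]$, padded with isolated vertices. Its edges are the sets
\[
\{(j,P(j),z_j)\colon j\in[r]\},
\]
where $z_1,\ldots,z_r\in[T]$ and $P\in\mathbb F_q[x]$ has degree less than $b$. (For $b=0$ this means $P=0$.) It has $m=q^bT^r=\Theta(n^bT^{r-b})$ edges. Any $b$ vertices of an edge determine $P$. Hence the edges through $b$ given vertices cover at most $rT$ vertices.

Form $H_1$ on $[n]$ by taking each $r$-set containing $[b]$ with probability $p_1=2m/\binom{n-b}{r-b}$. Form each of $H_3,\ldots,H_k$ on $[n]$ by taking each $r$-set with probability $p=2m/\binom nr$. All choices are independent. Here $p=\Theta((T/n)^{r-b})$ and $p_1=\Theta(n^bp)=n^{b-\nu_b+o(1)}$. Both tend to zero, because $\nu_b>(r-1)/k\geq b$. With high probability, each of these hypergraphs has at least $m$ edges.

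Let $F$ be a nonempty common subhypergraph of $H_1,\ldots,H_k$ without isolated vertices. Its embedding into $H_1$ shows that $b$ vertices lie in all its edges. Its embedding into $H_2$ then shows that it has at most $rT$ vertices. Consequently there are injections $\psi_i\colon[rT]\to[n]$, for $i\neq2$, with $\psi_1([b])=[b]$, such that at least $|F|$ of the $r$-sets $e$ with $[b]\subseteq e\subseteq[rT]$ satisfy $\psi_i(e)\in E(H_i)$ for all $i\neq2$.

For fixed injections, the number of these sets is binomially distributed with mean
\[
M\leq(rT)^{r-b}p_1p^{k-2}=O\big(n^r(T/n)^{k(r-b)}\big)=O(T\log n).
\]
Let $y=\lceil CT\log n\rceil$ for a large constant $C$. The probability that this number reaches $y$ is at most $(\mathrm{e}M/y)^y\leq n^{-CT}$. There are at most $n^{(k-1)rT}$ choices of the injections. Thus, with high probability, every common subhypergraph has fewer than $y$ edges.

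Fix an outcome with both properties, and delete edges until each $H_i$ has exactly $m$. The number of pieces in any $U$-decomposition is at least
\[
\frac my=\Omega\Big(\frac{n^{r-1}}{\log n}\Big(\frac Tn\Big)^{r-b-1}\Big)=\Omega\Big(\Big(\frac{n^{r-1}}{\log n}\Big)^{u_b/(r-1)}\Big).\qedhere
\]
\end{proof}

\section{Small uniformity}\label{sec:small}

By Theorem~\ref{th:lower} and Lemma~\ref{le:admissible}, Theorem~\ref{th:main} will follow once we show that $u_b$ is admissible. In this section and the next, we therefore fix $\nu$-profiles $D_1,\ldots,D_k$ with $\nu>\nu_b$, and write
\[
\theta=\theta_b,\qquad\eta=\nu-\nu_b,\qquad\lambda=\theta+\eta,\qquad\tau=1-\lambda.
\]
By (\ref{eq:identities}), we must find a complete schedule of value at least $\tau$. Since $\theta\geq\nu_b/r$, we have
\begin{equation}\label{eq:lambda}
\lambda\geq\frac\nu r+\Big(1-\frac1r\Big)\eta.
\end{equation}

For small $\nu$ we use the earliest-deadline rule, with its usual analysis from scheduling theory.

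\begin{lemma}\label{le:deadline}
If $\nu\leq r/(r+1)$, then some complete schedule has value at least $1-\nu/r$.
\end{lemma}

\begin{proof}
Let $\gamma=(1-\nu/r)/r$. We order the parts of each profile $D$ separately. When $p$ positions are filled, the \emph{deadline} of an unused part $j$ is $\min_{0\leq s\leq p}\big(s\gamma+1-D(j\mid[s])\big)$. A part with the smallest deadline is placed in position $p+1$. By Lemma~\ref{le:blocks}, with singleton blocks and $F_\ell=\ell\gamma$, it suffices to show that the part placed in position $\ell$ has deadline at least $\ell\gamma$.

Suppose this fails for some $\ell$. Let $s<\ell$ be the last position whose part had deadline at least $\ell\gamma$ when it was placed, and let $s=0$ if there is none. If $s>0$, then all unused parts had deadline at least $\ell\gamma$ when $s-1$ positions were filled. So for $s<p\leq\ell$, the minimum defining the deadline of part $p$ is attained at an index at least $s$. This gives $D(p\mid[p-1])>1-(\ell-s)\gamma$. Summing over $p$, we obtain $\nu>y(1-y\gamma)$, where $y=\ell-s\in[1,r]$. But this concave function of $y$ equals $\nu$ at $y=r$, and equals $1-\gamma\geq\nu$ at $y=1$, a contradiction.
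\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} {\rm (i)}]
Here $b=0$, so $\lambda=\nu-(r-1)^2/(kr-1)$. By (\ref{eq:lambda}) and Lemma~\ref{le:deadline}, we may assume that $\nu>r/(r+1)$. By (\ref{eq:half}), we are done if
\[
\nu\Big(1-\frac1{\lceil r/2\rceil}\Big)\geq\frac{(r-1)^2}{kr-1}.
\]
For $r\geq4$ and $k\geq r+2$, this follows from $(r-2)(r^2+2r-1)\geq(r+1)(r-1)^2$. For $r=3$ and $k\geq4$, it follows from $3/8>4/11$. It also holds for $r=k=3$ and $\nu\geq1$.

It remains to treat $r=k=3$ and $3/4<\nu<1$, where $\tau=3/2-\nu$. We apply Lemma~\ref{le:blocks} with singleton blocks and $(F_1,F_2,F_3)=(1-\nu,1/2,\tau)$. Its hypotheses hold if each profile can be ordered so that
\[
D(2\mid\{1\})\leq\tfrac12,\qquad D(3\mid\{1\})\leq\tfrac12,\qquad D(\{3\})\leq\nu-\tfrac12.
\]
Lemma~\ref{le:free} gives a $\frac12$-free pair. If one of its parts $j$ has $D(\{j\})\leq\nu-\frac12$, place the pair last, with $j$ in position $3$. Otherwise place the pair first. Then $D(\{1\})>\nu-\frac12$ gives the first two inequalities, and $D(\{3\})<\nu-(2\nu-1)\leq\nu-\frac12$.
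\end{proof}

\section{Arbitrary uniformity}\label{sec:large}

We now prove Theorem~\ref{th:main} (ii). By Lemma~\ref{le:basic} (ii), placing two parts of large load in the same position produces a saving. Hence, if no good schedule exists, only one profile at a time can have a very large load. We first use up the heavily loaded parts of that profile, and then finish with two or three blocks.

Let $k\geq40$. By part (i), we may assume that $r\geq k-1$. Suppose for a contradiction that every complete schedule has value less than $\tau$.

\subsection{Bounding the savings}

By (\ref{eq:half}), we have $\eta<\lambda<2\nu/r$. Also $(r-1)/k<\nu_b<r/k$, so $\nu(1-2/r)<r/k$. Put $t=\lceil2\nu\rceil$. As $k\geq40$ and $r\geq39$, it follows that
\begin{equation}\label{eq:numbers}
\nu>0.95,\qquad\frac{k\nu}r<1.06,\qquad r>37\nu,\qquad\lambda<\frac18,\qquad t\leq3\nu.
\end{equation}
By Lemma~\ref{le:free}, for $\rho\geq t$ any $\rho+t-1$ parts contain a $\frac12$-free set of size $\rho$.

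\begin{claim}\label{cl:savings}
The savings of any schedule sum to less than $1/4$.
\end{claim}

\begin{proof}
Suppose first that $\lambda\geq\nu/(r-6\nu)$. In each profile $D$, take a $\frac12$-free set $R$ of size $r-t+1$, and let $B_1$ be its complement. Fewer than $\nu/\lambda<r-3t+3$ parts $j\in R$ have $D(j\mid B_1)>\lambda$. At least $2t-1$ parts of $R$ remain, and they contain a $\frac12$-free set $B_3$ of size $t$. Put $B_2=R\setminus B_3$. Lemma~\ref{le:blocks}, with $s=0$ and $(F_1,F_2,F_3)=(0,\frac12,\tau)$, gives a schedule of value at least $\tau$, a contradiction.

Hence $\lambda<\nu/(r-6\nu)$. By (\ref{eq:lambda}) and (\ref{eq:numbers}),
\[
(k-1)\eta<\frac r{r-1}\cdot\frac{k\nu}r\cdot\frac{6\nu}{r-6\nu}<1.03\cdot1.06\cdot\frac6{31}<\frac14.
\]
Every schedule can be completed, savings are nonnegative, and $\tau=r-k\nu+(k-1)\eta$. The claim now follows from Lemma~\ref{le:basic} (iii).
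\end{proof}

The precise value of $b$ enters through the next inequality.

\begin{claim}\label{cl:budget}
For every integer $0\leq s\leq r-3$, we have $\nu-\lambda(r-s)\leq2(s-\nu)_+$.
\end{claim}

\begin{proof}
The left side equals $\theta(s-b)-\eta(r-s-1)$, so we may assume that $s>b$. From $kb\leq r-1$ we get $\theta\leq1/(k-1)$. From $r\leq k(b+1)$ and (\ref{eq:identities}) we get $b+1-\nu_b\geq(1-\theta)/k\geq\theta/2$. Thus $s-\nu_b\geq\theta(s-b)/2$, and the left side is at most $2(s-\nu_b)-2\eta=2(s-\nu)$.
\end{proof}

\subsection{The beginning of the schedule}

Renumber the profiles so that the maximum of $D_i(\{j\})$ over all $i$ and $j$ is attained with $i=1$. For each profile $D=D_i$ with $i\geq2$, we prepare a list of all its parts. Let $Y$ be a largest $\lambda$-free set of size at most $r-10\nu$; it may be empty. When the parts listed so far form the set $C$, apply the first possible rule below.
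\begin{itemize}
\item[(1)] Append two distinct parts $j,\ell\notin C$, in this order, with $D(\ell\mid C+j)>1/4$.
\item[(2)] Append a part of $Y\setminus C$.
\item[(3)] Append a part $\ell\notin C$ with $D(\ell\mid C)>\lambda$.
\item[(4)] Append any part outside $C$.
\end{itemize}
The \emph{type} of a part is the number of the rule that listed it. The increments along the list of the parts of type 1 have average greater than $1/8>\lambda$. In particular, there are fewer than $8\nu$ such parts.

Call the profile \emph{special} if $|Y|<2t-1$ and some part has type 4. In a special profile, the parts of types 2, 3 and 4 are \emph{eligible}. Otherwise only the parts of types 3 and 4 are eligible; these lie outside $Y$. In both cases more than $2\nu$ parts are eligible.

We now build a schedule. As long as $D_1$ has an unused part of load greater than $1/2$, we fill the next position. For $D_1$ we use a part of maximum load. For every other profile we use the first unused eligible part on its list. Each step contributes an increment greater than $1/2$ to $D_1$, so the process stops at some length $s_0<2\nu$.

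\begin{claim}\label{cl:start}
We have $a_1\leq\cdots\leq a_{s_0}$ and $a_s\geq1-\nu/s$ for $1\leq s\leq s_0$. At time $s_0$, every unused part of every profile has load at most $1/2$.
\end{claim}

\begin{proof}
If $s_0=0$, this follows from the choice of $D_1$. Let $1\leq s\leq s_0$ and $i\geq2$. Every load of $D_i$ at time $s-1$ is less than $1/4$. Otherwise we could place the offending part in position $s$ and obtain a saving of at least $1/4$, contrary to Claim~\ref{cl:savings}.

Hence $1-a_s$ is the maximum load of $D_1$ at time $s-1$. Every $X\subseteq[s]$ containing $s$ has $\phi(X)\geq a_s$, so the loads of $D_1$ at time $s$ are still at most $1-a_s$. Thus the levels are nondecreasing. For $p\leq s$ we have $D_1(p\mid[p-1])\geq1-a_p\geq1-a_s$, and summing gives $\nu\geq s(1-a_s)$.

Now let $s=s_0$. The loads of $D_1$ are at most $1/2$ by the stopping rule. Fix $i\geq2$, let $\ell$ be the part of $D_i$ in position $s$, and let $j$ be an unused part of $D_i$. It remains to bound $D_i(j\mid X+\ell)-\phi(X+s)$ for $X\subseteq[s-1]$. The parts in $X$ precede $\ell$ on the list, $\ell$ is not last on the list, and rule (1) was not applicable when $\ell$ was listed. Therefore $D_i(\ell\mid X+j)\leq1/4$.

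Replace $\ell$ by $j$ in position $s$, and denote the quantities of the new schedule by primes. Then
\[
0\leq\phi'(X+s)=\phi(X+s)+D_i(\ell\mid X)-D_i(j\mid X)+\sigma_s'-\sigma_s.
\]
Since $D_i(\ell\mid X)+D_i(j\mid X+\ell)=D_i(j\mid X)+D_i(\ell\mid X+j)$, Claim~\ref{cl:savings} gives
\[
D_i(j\mid X+\ell)-\phi(X+s)\leq D_i(\ell\mid X+j)+\sigma'_s-\sigma_s\leq\tfrac14+\tfrac14.\qedhere
\]
\end{proof}

From now on, loads are taken at time $s_0$. Call an unused part \emph{light} if its load is at most $\lambda$, and \emph{heavy} otherwise. The load of $j$ is at most $D_i(j\mid[s_0])$. So if a $\lambda$-free set consists of unused parts, then all its parts are light.

\begin{claim}\label{cl:dichotomy}
Each profile has at least one of the following properties.
\begin{itemize}
\item[{\rm (A)}] It has at least $2t-1$ light parts.
\item[{\rm (B)}] It has a $\lambda$-free set $Y$ of unused parts, of size $\rho$ with $\nu<\rho<2t-1$, and at most $2\rho+8\nu$ unused parts have load greater than $\lambda+1-\nu/\rho$.
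\end{itemize}
\end{claim}

\begin{proof}
\textbf{Case 1.} The profile is $D_i$ with $i\geq2$, and it is not special.

Then $Y$ is unused, so (A) holds if $\rho=|Y|\geq2t-1$. Otherwise no part has type 4. At most $\rho$ parts have type 2, so summing the increments along the list gives $\nu>\lambda(r-\rho)$. By Claim~\ref{cl:budget}, $\rho>\nu$.

Put $\delta=1-\nu/\rho$, and suppose that $N$ unused parts of type 3 have load greater than $\lambda+\delta$. They come after all used parts on the list, so their increments also exceed $\lambda+\delta$. Hence
\[
\delta N\leq\nu-\lambda(r-\rho)\leq2(\rho-\nu)=2\rho\delta,
\]
and $N\leq2\rho$. Parts of type 2 are light, and fewer than $8\nu$ parts have type 1. This proves (B).

\medskip\noindent
\textbf{Case 2.} The profile is $D_1$.

List its used parts in the order of the schedule, and then apply rule (3) as long as possible. All increments along this list exceed $\lambda$. The unlisted parts form a $\lambda$-free set $Y$ of unused parts. The argument of Case 1 applies, with the listed parts regarded as having type 3.

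\medskip\noindent
\textbf{Case 3.} The profile is special.

Let $z$ be the last part of type 4, and let $Q$ consist of $z$ and all later parts on the list. Rules (2) and (3) were not applicable when $z$ was listed. So $Q$ is disjoint from $Y$ and is $\lambda$-free. The choice of $Y$ now gives $|Y\cup Q|>r-10\nu$. As $|Y|\leq2t-2<4\nu$, we have $|Q|>r-14\nu$. If $z$ is unused, then all of $Q$ is unused, and (A) holds.

Suppose that $z$ occupies position $s\leq s_0$. Then all parts of types 2 and 4 occupy positions in $[s]$, and the parts in positions $[s-1]$ lie outside $Q$. Let $j\in Q$ be a heavy part of type 3. Since $Q$ is $\lambda$-free, a set $X$ attaining the load of $j$ has $\max X\geq s$. By Claim~\ref{cl:start}, $\phi(X)\geq a_s$. As $j$ comes after all used parts on the list, its increment exceeds $\lambda+a_s$. If there are $N\geq1$ such parts, then Claims~\ref{cl:budget} and \ref{cl:start} give
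\[
a_sN<\nu-\lambda(r-s)\leq2(s-\nu)_+\leq2sa_s.
\]
So $N<2s<4\nu$. Discard from $Q$ these parts, the parts of type 1 and the used parts. More than $r-14\nu-4\nu-8\nu-2\nu>9\nu>2t$ parts remain, and they are light. This proves (A).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} (ii)}

We extend the schedule of length $s_0$ by Lemma~\ref{le:blocks}. The block $B_1$ will consist of all unused parts not assigned to other blocks, and $F_1=\frac12$. By Claim~\ref{cl:start}, condition (a) of that lemma holds for $B_1$.

\medskip\noindent
\textbf{Case 1.} Every profile satisfies (A).

In each profile, choose a $\frac12$-free set $B_2$ of $t$ light parts. Lemma~\ref{le:blocks} applies with $F_2=\tau$.

\medskip\noindent
\textbf{Case 2.} Some profile $D$ does not satisfy (A).

Then $D$ has more than $r-2\nu-2t>r/3$ heavy parts. Every other profile has fewer than $r/3$ heavy parts. Otherwise we could fill the next $\lceil r/3\rceil$ positions with heavy parts of both profiles. By Lemma~\ref{le:basic} (ii) and (\ref{eq:lambda}), the savings would sum to more than $\lambda r/3\geq\nu/3>1/4$, contradicting Claim~\ref{cl:savings}.

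Take $Y$ and $\rho<4\nu$ from property (B) of $D$, and put $\delta=1-\nu/\rho>0$. In $D$, let $B_3=Y$. This set is $(\nu/\rho)$-free, since $\lambda<1/8<\nu/\rho$. At least $r-2\nu-3\rho-8\nu>15\nu>3t$ unused parts outside $Y$ have load at most $\lambda+\delta$. Choose a $\frac12$-free set $B_2$ of size $2t$ among them.

Every other profile has more than $2r/3-2\nu>3t+\rho$ light parts. Choose a $\frac12$-free set of $2t+\rho$ light parts. By Lemma~\ref{le:free}, it contains a $(\nu/\rho)$-free set $B_3$ of size $\rho$. Let $B_2$ consist of its other $2t$ parts.

Now in every profile, the loads are at most $\lambda+\delta$ on $B_2$ and at most $\lambda$ on $B_3$. Moreover, $B_2\cup B_3$ is $\frac12$-free and $B_3$ is $(1-\delta)$-free. Thus Lemma~\ref{le:blocks} applies with $(F_2,F_3)=(\tau-\delta,\tau)$.

\medskip
In both cases we obtain a complete schedule of value at least $\tau$, contrary to our assumption. Hence $u_b$ is admissible, and Theorem~\ref{th:main} is proved.

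\section{Concluding remarks}\label{sec:concluding}

We have found the exponent of $U_k(n,r)$ for $3$-graphs, for pairs of hypergraphs, and whenever $k\geq\min\{40,r+2\}$. Our theorems do not determine it when $3\leq k\leq39$ and $r\geq\max\{4,k-1\}$. There they place it between $u_b$ and $u_{\lfloor r/2\rfloor}<u_b+1/k$. We expect the lower bound to be correct.

\begin{conjecture}
For all $k,r\geq3$, we have $U_k(n,r)=\widetilde\Theta(n^{u_b})$.
\end{conjecture}

The constant $40$ has not been optimized. However, Section~\ref{sec:large} sets aside several groups of about $\nu$ parts each, while $r$ is only about $k\nu$. So the smallest values of $k$ seem to need a further idea.

The logarithmic factors also remain open. For two $3$-graphs, Theorem~\ref{th:lower} raises the lower bound from $n^{4/3}\log\log n/\log n$ to $n^{4/3}/(\log n)^{2/3}$, and the best upper bound is still the bound $O(n^{4/3})$ of \cite{CEG82}.

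\begin{problem}
Is $U_2(n,3)=\Theta\big(n^{4/3}/(\log n)^{2/3}\big)$?
\end{problem}

\end{document}
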